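# Maximum Unique Coverage on Streams: The Exact Approximation Threshold and a Faster FPT Approximation Scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Max Unique Coverage, we choose at most $k$ of $m$ given sets so that as many elements as possible lie in exactly one chosen set. Cervenjak, Gan, Umboh and Wirth gave an FPT approximation scheme and a streaming lower bound for this problem. We improve both.

For maximum element frequency $r$, we find a $(1-\varepsilon)$-approximation in time $O(r/\varepsilon)^k$ times a polynomial, removing a logarithm from the base of the exponent. Unless P = NP, this logarithm cannot be removed from the size of a kernel that consists of input sets.

We then determine, for every $k$, the approximation threshold of constant-pass streaming algorithms. It is $1/\Lambda_k$, where $\Lambda_k=\ln k+O(1)$ is the value of an explicit linear program. A factor of $(1-\varepsilon)/\Lambda_k$ is achievable in $\tilde O(k)$ space, while $(1+\varepsilon)/\Lambda_k$ requires $\Omega(m/k)$ space. Previously, the upper and lower approximation factors differed by a factor of about 3, and the space lower bound was $\Omega(m/k^2)$. For one pass, we show that the threshold is $1/\big(\ln k+(1\pm o(1))\sqrt{\ln k}\big)$.

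## 1 Introduction

An instance of **Max Unique Coverage** consists of $m$ subsets of an $n$-element universe and a budget $k$. A solution is a collection of at most $k$ of the sets, and it earns one unit for each element that it covers exactly once. Demaine et al. [8] introduced the problem, with wireless interference as a motivation, and gave a logarithmic approximation. Guruswami and Lee [13] proved a nearly matching hardness result.

**Streaming.** In the streaming version, whole sets arrive one at a time in an adversarial order. McGregor, Tench and Vu [15] began its study. The strongest earlier bounds that we know for the questions considered here are due to Cervenjak et al. [5].

Their fixed-parameter tractable approximation scheme (FPT-AS) searches a kernel made of the $\lceil kr(\phi+1)/\varepsilon\rceil$ largest sets. Here $r$ is the maximum frequency, $d$ is the maximum set size, and $\phi=\Theta(\log\min\{k,r,d\})$. They also gave a one-pass algorithm with factor about $1/(2\ln k)$, and an $\Omega(m/k^2)$ space lower bound at factor about $1.5/\ln k$. They asked whether $\phi$ can be eliminated from the kernel, and whether the threshold in the lower bound can be tightened.

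### 1.1 Our Contributions

**Main Result 1: FPT Approximation Scheme.** We reduce the exponential part of the running time from $(\mathrm e r(\phi+1)/\varepsilon)^k$ to $(6\mathrm e r/\varepsilon)^k$ (Theorem 3.1). We also show that a polynomial-time kernel that is a subcollection of the input needs $\Omega(kr\log r/\varepsilon)$ sets unless P = NP (Theorem 3.2). Thus the kernel of [5] has optimal size, up to a constant factor, among kernels of its kind.

**Main Result 2: Streaming Threshold.** Section 2 defines a number $\Lambda_k\in[\ln k,\ \ln k+2]$. For every $k\ge2$ and fixed $\varepsilon>0$, we achieve factor $(1-\varepsilon)/\Lambda_k$ in a number of passes depending only on $\varepsilon$. We prove that factor $(1+\varepsilon)/\Lambda_k$ needs $\Omega(m/(pk))$ space in $p$ passes. This strengthens the lower bound of [5] in both approximation and space.

**The One-Pass Threshold.** One pass already attains $(1-o(1))/\ln k$. It loses a second-order term, which we determine together with its constant.

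*Table 1: Streaming bounds for fixed $\varepsilon$. All listed algorithms run in polynomial time.*

| Reference | Passes | Approximation | Space |
|---|---|---|---|
| [5] | 1 | $1/(2\ln k+2)-\varepsilon$ | $\tilde O(k^2)$ |
| Theorem 4.1 | 1 | $1/(\ln k+(1+o(1))\sqrt{\ln k})$ | $\tilde O(k)$ |
| Theorem 4.5 | $O(1)$ | $(1-\varepsilon)/\Lambda_k$ | $\tilde O(k)$ |
| [15] | $O(1)$ | above $\mathrm e^{-1+1/k}$ | $\Omega(m/k^2)$ |
| [5] | $O(1)$ | $(1.5+o(1))/(\ln k-1)$ | $\Omega(m/k^2)$ |
| Theorem 5.1 | $p$ | $(1+\varepsilon)/\Lambda_k$ | $\Omega(m/(pk))$ |
| Theorem 5.2 | 1 | $1/(\ln k+(1-o(1))\sqrt{\ln k})$ | $\Omega(m/(k\log^{12}k))$ |

### 1.2 Technical Overview

**FPT Approximation Scheme.** Only the $2kr$ largest sets can make the coverage of a solution much larger than the optimum. We guess which of these to use and rank the other sets by the number of new elements they contain. The random exchange argument of [5, 14, 15] then loses no logarithm.

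For the kernel lower bound, we combine $\Theta(r\log r/\varepsilon)$ formulas so that a small kernel lets us discard one of them. The last step is the classical pruning of the self-reduction tree of SAT; see [17], and see [6] for other kernel lower bounds under P ≠ NP.

**Streaming Algorithms.** The one-pass algorithm uses a threshold rule [2, 16] with gradually decreasing element weights. It samples the accepted sets at many rates, as in [3, 8]. The optimal second-order term comes from combining a large sample of one part of the stream with a small sample of the whole. The multi-pass algorithm rounds a concave relaxation, and the dual of the rounding guarantee supplies the matching hard instance. Barman et al. [4] obtained a similar match between rounding and hardness for multi-coverage.

**Streaming Lower Bounds.** Hard instances with many frequency scales appear in [1, 5, 8]. Optimizing the weights in the sunflower construction of [5] gives the exact threshold. A second gadget lets us replace its $k$ players by $O(\log^2k)$ players, which improves the space bound. The one-pass bound also reveals information only to later players, following [7, 10].

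### 1.3 Paper Structure

Section 2 fixes notation and defines $\Lambda_k$. Section 3 treats the FPT-AS and kernels. Sections 4 and 5 prove the streaming upper and lower bounds. Section 6 covers subsampling, and Section 7 lists what remains open.

## 2 Preliminaries

**Notation.** The input collection is $\mathcal V$, and $2\le k\le m$. For a collection $\mathcal C$, let $\psi(\mathcal C)$ be its union and $\mathrm{uc}(\mathcal C)$ the number of elements it covers exactly once. Fix an optimal solution $\mathcal O$, of value $\mathrm{OPT}>0$. Every input set has size at most OPT.

We allow solutions to contain empty sets and repeated sets, counted with multiplicity. Deleting the empty sets and extra copies cannot decrease the value. A $1/\alpha$-approximation has value at least $\mathrm{OPT}/\alpha$.

We write $H_j$ for the $j$th harmonic number and $z_+=\max\{z,0\}$. The notation $\tilde O$ hides factors polylogarithmic in $mn$, and $o(1)$ refers to $k\to\infty$. High probability means $1-1/\mathrm{poly}(m)$. Streamed sets carry $O(\log m)$-bit IDs, algorithms output IDs, and space is measured in bits.

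**The Threshold.** Let $b_\ell(x)=\ell x(1-x)^{\ell-1}$. This is the probability that $\ell$ independent random sets cover an element uniquely when each contains it with probability $x$. We have

$$\sum_{\ell=1}^{j}\frac{b_\ell(x)}{\ell}=1-(1-x)^j,\qquad \int_0^1 b_\ell(x)\frac{dx}{x}=1.\tag{1}$$

Define $g(x)=\min\{kx,\ k(1-x)/(k-1)\}$ and

$$\Lambda_k=\min\Big\{\sum_{\ell=1}^k w_\ell\ :\ w\ge0,\ \ \sum_{\ell=1}^k w_\ell\, b_\ell(x)\ge g(x)\ \text{ for all }x\in[0,1]\Big\}.$$

For example, $\Lambda_2=2$ and $\Lambda_3=9/4$. The constraint at $x=1/k$ gives these lower bounds, and putting all the weight on $w_2$ attains them.

**Lemma 2.1.** *We have $\ln k\le\Lambda_k\le H_k+1$. For every $0<\alpha<\Lambda_k$, some finitely supported measure $\mu$ on $(0,1)$ satisfies $\int g\,d\mu>\alpha$ and $\int b_\ell\,d\mu\le1$ for all $\ell\le k$.*

*Proof.* Integrating the constraint against $dx/x$ gives $\sum_\ell w_\ell\ge\frac{k}{k-1}\ln k$.

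For the upper bound, take $w_\ell=1/\ell$ and add 1 to $w_k$. The left side of the constraint becomes $1-(1-x)^k+kx(1-x)^{k-1}$. If $kx\ge1$, this is at least 1. If $kx\le1$, it is at least $(1-1/\mathrm e)kx+kx/\mathrm e=kx$.

Finally, consider the convex hull of the vectors $(b_\ell(x)/g(x))_{\ell\le k}$ for $x\in(0,1)$. Suppose it misses the open set $\{z: z_\ell<1/\alpha\text{ for all }\ell\}$. A separating hyperplane then gives a probability vector $w$ for which $\alpha w$ is feasible, a contradiction. So some finitely supported distribution $\nu$ has $\int (b_\ell/g)\,d\nu<1/\alpha$ for all $\ell$. Take $\mu$ to be a suitable multiple of $\nu/g$. ∎

**Subsampling.** Section 6 proves the following form of the standard universe reduction [15, 16].

**Lemma 2.2.** *Let $\alpha\ge1$ and $1/\zeta\ge10$ both be $\tilde O(1)$. Consider a streaming algorithm that is given a number $v$ and returns a solution together with its value. Suppose that, whenever $v=\tilde O(k)$ and $\mathrm{OPT}\le v\le(1+\zeta)\mathrm{OPT}$, it uses polynomial time and $\tilde O(k)$ space and finds a $1/\alpha$-approximation with high probability. Then factor $(1-O(\zeta))/\alpha$ is achievable with high probability on all instances, in polynomial time, $\tilde O(k)$ space, and the same number of passes.*

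## 3 FPT-AS and Kernel Size

### 3.1 A Faster FPT-AS

**Theorem 3.1.** *For maximum frequency $r\ge2$ and $\varepsilon\in(0,1)$, a $(1-\varepsilon)$-approximation can be found deterministically in time $(6\mathrm e r/\varepsilon)^k\,\mathrm{poly}(m,n)$.*

**Algorithm.** Call the $2kr$ largest sets *heavy* and the others *light*. Put $N=k+\lceil3kr/\varepsilon\rceil$. For each collection $\mathcal Q$ of at most $k$ heavy sets:

1. Let $\mathcal A_{\mathcal Q}$ consist of the $N$ light sets with the largest values of $|S\setminus\psi(\mathcal Q)|$, or of all light sets if there are fewer.
2. Evaluate every feasible solution obtained by adding members of $\mathcal A_{\mathcal Q}$ to $\mathcal Q$.

Return the best solution found.

*Proof of Theorem 3.1.* Since $2kr+N\le6kr/\varepsilon$, the number of solutions evaluated is at most

$$\sum_{a+b\le k}\binom{2kr}{a}\binom Nb=\sum_{j\le k}\binom{2kr+N}{j}\le(6\mathrm e r/\varepsilon)^k.$$

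Every light set has size at most $2\,\mathrm{OPT}/k$. Indeed, sample $k$ heavy sets without replacement. An element of a sampled set lies in another sampled set with probability at most $rk/(2kr)=1/2$. Hence OPT is at least $k/2$ times the size of the smallest heavy set.

Now let $\mathcal Q$ be the heavy part of $\mathcal O$. Put $X=\psi(\mathcal Q)$, $\mathcal I=\mathcal Q\cup(\mathcal O\cap\mathcal A_{\mathcal Q})$ and $j=|\mathcal O\setminus\mathcal I|$. We may assume $j>0$, so $|\mathcal A_{\mathcal Q}|=N$. Let $s=\min_{S\in\mathcal A_{\mathcal Q}}|S\setminus X|$. A set of $\mathcal O\setminus\mathcal I$ can uniquely cover only elements outside $X$, so $\mathrm{OPT}\le\mathrm{uc}(\mathcal I)+js$.

Let $\mathcal Z$ be a uniformly random $j$-subset of $\mathcal A_{\mathcal Q}\setminus\mathcal O$. A given set is sampled with probability at most $\varepsilon/(3r)$, even conditioned on another set being sampled. We have

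$$\mathrm{uc}(\mathcal I\cup\mathcal Z)\ge\mathrm{uc}(\mathcal I)+js-E_1-E_2-E_3.$$

Here $E_1,E_2,E_3$ count the pairs $e\in S\in\mathcal Z$ for which $e$ is, respectively, uniquely covered by $\mathcal I$, in a light set of $\mathcal I$, or in another set of $\mathcal Z$. By the frequency bound,

$$\mathbb E[E_1+E_2+E_3]\le\frac\varepsilon3\Big(\mathrm{OPT}+(k-j)\frac{2\,\mathrm{OPT}}k+j\,\frac{2\,\mathrm{OPT}}k\Big)=\varepsilon\,\mathrm{OPT}.$$

The algorithm evaluates every outcome of $\mathcal I\cup\mathcal Z$, which proves the theorem. ∎

This algorithm can also replace the exhaustive search at the end of the one-pass FPT-AS of [5], at the cost of a further factor $1-\varepsilon$.

### 3.2 The Logarithm in the Kernel Is Necessary

**Theorem 3.2.** *There are constants $c,\varepsilon_0,r_0>0$ such that the following holds for all fixed $r\ge r_0$ and $0<\varepsilon\le\varepsilon_0$, unless P = NP. No deterministic polynomial-time algorithm maps every instance of frequency at most $r$ to a subcollection of at most $c\,kr\ln r/\varepsilon$ sets that contains a $(1-\varepsilon)$-approximation.*

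*Proof.* Feige [9] shows that, for some $\gamma\in(0,1)$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which at most a $1-\gamma$ fraction of the clauses can be satisfied. This holds when each clause has three distinct variables and each variable occurs five times. The usual reduction to Independent Set therefore maps any formula to a graph with $3\nu$ vertices and maximum degree at most 6. Its independence number is $\nu$ if the formula is satisfiable, and at most $(1-\gamma)\nu$ otherwise.

Set

$$\rho=\lfloor r/2\rfloor,\quad H=H_\rho,\quad q=\rho\lfloor H/9\rfloor,\quad f=1/\lfloor\gamma/(40\varepsilon)\rfloor,\quad T=q/f,\quad \kappa=\rho\tbinom Tq.$$

Choose $r_0$ and $\varepsilon_0$ so that $H\ge9$ and $f\le1/2$. Then $T=\Theta(r\log r/\varepsilon)$. Given $T$ formulas, construct their graphs $G_1,\dots,G_T$. By taking disjoint copies, we may assume that they share the same $\nu\ge2\kappa/\varepsilon$. This takes polynomial time because $T$ is constant.

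**Construction.** Let $k=\nu+\kappa$. We use rational element weights with a common denominator $O(\nu)$, so duplicating elements makes the instance unweighted.

Each vertex of each graph has a *vertex set*. Each edge is an element of weight $f/(6\nu)$ in the sets of its two endpoints. Private elements bring the weight of each vertex set up to $f/\nu$. Call all of these the *graph elements*.

For every $q$-subset $R\subseteq[T]$, add a *switch* on new elements, and multiply its weights by $1/\binom Tq$. Before this scaling, the switch is as follows.

- It has $\rho$ new *switch sets*, each with a private element of weight $1/\rho$.
- For each nonempty family $A$ of its switch sets, it has a *region* of weight $\int_0^1x^{|A|-1}(1-x)^{\rho-|A|}dx$, contained in precisely the switch sets in $A$.
- Each region is cut into $3\nu\lfloor H/9\rfloor$ numbered slices, each a $3/(\nu H)$ fraction of the region, and a remainder.
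- The graphs indexed by $R$ are split into $\rho$ teams of $\lfloor H/9\rfloor$ graphs. Within each team, the vertex sets receive distinct slice numbers. A vertex set contains its slice of every region.

All frequencies are at most $2\rho\le r$. By (1), the regions have total weight $H$. Also by (1), any $\ell\ge1$ switch sets cover region weight $H_\ell$, of which weight 1 is covered uniquely.

**Value of a Switch.** Suppose a solution contains $\ell$ of the switch sets, and its vertex sets occupy $y\nu$ slice numbers, where $y\le1$. The unscaled value of the switch is at most $\sigma_\ell(y)$, where

$$\sigma_0(y)=3y,\qquad \sigma_\ell(y)=\frac\ell\rho+1+\frac{3y}{H}(H-H_\ell-1)\quad(\ell\ge1).$$

Equality holds if no slice number is used twice.

The function $\sigma=\max_\ell\sigma_\ell$ is convex. Since $H_\ell/H\ge\ell/\rho$, we have $\sigma(y)\le1+\max\{1,3y\}$. Thus $\sigma(0)=2$, $\sigma\le2$ on $[0,1/3]$, and $\sigma(1)=2+\eta$ for some $\eta\in[1,2]$. Convexity gives

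$$\sigma(y)\le2+\frac\eta2(3y-1)_+\le2+\frac\eta2(y+y^2).\tag{2}$$

**Claim 3.3.** *If one of the formulas is satisfiable, then every $(1-\varepsilon)$-approximation contains more than $\nu/2$ vertex sets from the graph of a single satisfiable formula.*

*Proof.* Choose an independent set of size $\nu$ in one graph, and the best $\ell$ in each switch. A uniformly random $R$ contains that graph with probability $f$. Hence $\mathrm{OPT}\ge V:=2+\eta f+f$, and $V<4$.

Now take any solution. Discard at most $\kappa$ vertex sets so that at most $\nu$ remain. Each vertex set has total weight $4f/\nu\le2/\nu$, so this loses at most $\varepsilon$. Suppose $y_i\nu$ sets of $G_i$ remain, and put $y^*=\max_i y_i$ and $y(R)=\sum_{i\in R}y_i$. Then $\mathbb E\,y(R)\le f$ and

$$\mathbb E\,y(R)^2\le(f-f^2)\sum_i y_i^2+f^2\le f-\frac f2(1-y^*).$$

The right side of (2) is increasing. So the switches contribute at most $2+\eta f-f(1-y^*)/4$, while the graph elements contribute at most $f$.

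If $y^*\le1-\gamma/2$, the total is at most $V-f\gamma/8$. If $y_i>1-\gamma/2$ for an unsatisfiable formula, then the chosen vertices of $G_i$ span at least $\gamma\nu/2$ edges, and the total is at most $V-f\gamma/6$. Since $f\gamma/8\ge5\varepsilon$, in either case the original solution has value at most $V-4\varepsilon<(1-\varepsilon)V$. ∎

For small enough $c$, the supposed kernel has fewer than $T\nu/2$ sets. It therefore retains fewer than $\nu/2$ vertex sets of some $G_i$. By Claim 3.3, deleting the $i$th formula does not change whether at least one of the formulas is satisfiable.

This decides SAT in polynomial time. Start with a list containing the input formula. For each variable in turn, replace every listed formula by its two restrictions. Then apply the deletion rule until fewer than $T$ formulas remain. ∎

## 4 Streaming Algorithms

### 4.1 One Pass

**Theorem 4.1.** *There is a one-pass, polynomial-time, $\tilde O(k)$-space algorithm that, with high probability, achieves factor $1/\big(\ln k+(1+o(1))\sqrt{\ln k}\big)$.*

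Assume that $k$ is large and put $h=H_k$. By Lemma 2.2, we may assume that we know $v=\tilde O(k)$ with $\mathrm{OPT}\le v\le(1+1/h)\mathrm{OPT}$. This changes the reciprocal of the approximation factor by only $O(1)$. Set

$$B=\lceil h\rceil,\qquad \tau=\frac{v}{2k\sqrt h},\qquad \lambda=\lceil h^{3/8}\rceil.$$

**Algorithm.** Consider a list of $L=\Theta(kB\sqrt h)$ slots, made up of $\lceil4\sqrt h/\lambda\rceil$ consecutive *windows* of $\lambda kB$ slots each. Unfilled slots hold the empty set. Let $f_e$ be the number of slots whose set contains $e$, and define

$$y_e=(1-f_e/B)_+,\qquad y(S)=\sum_{e\in S}y_e,\qquad \Phi=\sum_e(1-y_e).$$

When $S$ arrives, repeatedly place it in the next free slot for as long as $y(S)\ge\tau$ and $\Phi<v$. We call $y(S)$, just before a placement, the *weight* of that placement.

The output is the best of several samples of the following random solutions. All draws are independent.

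- $\mathcal U_\ell$, for each power of two $\ell\le k$: draw $\ell$ uniform slots.
- $\mathcal R_k$: choose $\ell\in[k]$ with probability $1/(\ell H_k)$, and draw $\ell$ uniform slots.
- $\mathcal W_i$, for each window $i$: draw $k-k'$ uniform slots of window $i$, and add a sample of $\mathcal R_{k'}$, where $k'=\lceil k/h\rceil$.

Let $T$ be the largest expected value of these random solutions.

**Claim 4.2.** *The list does not overflow, and at the end $\Phi\ge\mathrm{OPT}-k\tau$.*

*Proof.* Element $e$ contributes at most

$$\min\{f_e,(B+1)/2\}\le B(1-y_e)\tag{3}$$

to the total weight of all placements. Since $\Phi\le v+\mathrm{OPT}\le2v$ throughout, there are at most $2Bv/\tau=4kB\sqrt h\le L$ placements.

If $\Phi\ge v$ at the end, the second assertion is immediate. Otherwise every input set ends with $y(S)<\tau$, because the $y_e$ only decrease. Then $\mathrm{OPT}\le|\psi(\mathcal O)|\le\Phi+k\tau$. ∎

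Using the final frequencies, call $e$ *low* if $f_e\le Bh^{1/4}$, *high* if $f_e\ge Bh^2$, and *middle* otherwise.

**Claim 4.3.** *There are at most $T(h+o(1))$ high elements and $o(T\sqrt h)$ middle elements.*

*Proof.* Let $x=f_e/L$. If $e$ is high, then $k'x=\Omega(\sqrt h)$. By (1), each of $\mathcal R_k$ and $\mathcal R_{k'}$ covers $e$ uniquely with probability at least $(1-\exp(-\Omega(\sqrt h)))/h$. This proves the first bound.

If $e$ is middle, let $\ell$ be the largest power of two not exceeding $\min\{k,1/x\}$. Then $\mathcal U_\ell$ covers $e$ uniquely with probability $b_\ell(x)\ge\ell x/\mathrm e=\Omega(h^{-1/4})$. Only $O(\log h)$ values of $\ell$ arise in this way. So there are $O(Th^{1/4}\log h)$ middle elements. ∎

**Claim 4.4.** *If $T\le v/h$, then $D:=\sum_{e\text{ low}}f_e/B\le(1/2+o(1))\,T\sqrt h$.*

*Proof.* Let $f_{e,i}$ be the frequency of $e$ in window $i$, and let $D_i=\sum_{e\text{ low}}f_{e,i}/B$. Let $A_i$ be the number of high elements that occur fewer than $B$ times in the first $i$ windows.

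Each draw of $\mathcal W_i$ contains a given low element with probability at most $h^{1/4}/(\lambda k)=o(1/k)$. So $\mathcal W_i$ covers that element uniquely with probability at least $(1-o(1))f_{e,i}/(\lambda B)$.

The draws from window $i$ miss an element counted by $A_i$ with probability at least $1-1/\lambda$. Independently, $\mathcal R_{k'}$ covers it uniquely with probability at least $(1-o(1))/h$. Therefore

$$D_i/\lambda+A_i/h\le(1+o(1))T.\tag{4}$$

In particular, $D=O(T\sqrt h)$.

Suppose exactly $j$ windows receive placements. At least $(j-i-1)\lambda kB$ placements follow window $i$, each of weight at least $\tau$. High elements not counted by $A_i$ contribute nothing to these weights. By (3) and Claim 4.3,

$$(j-i-1)\lambda kB\tau\le\frac{B+1}{2}\big(A_i+o(T\sqrt h)\big)+BD.$$

Now use $v\ge Th$, $\lambda=o(\sqrt h)$ and $z:=j\lambda/\sqrt h=O(1)$. Uniformly for $i\le j$, we get

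$$A_i/h\ge T\big((j-i)\lambda/\sqrt h-o(1)\big).$$

Substituting in (4) and summing over $i\le j$ gives $D\le T\sqrt h\,(z-z^2/2+o(1))$. Finally, $z-z^2/2\le1/2$. ∎

*Proof of Theorem 4.1.* If $T\le v/h$, the three claims give

$$\mathrm{OPT}\Big(1-\frac{1+1/h}{2\sqrt h}\Big)\le\Phi\le T\Big(h+\big(\tfrac12+o(1)\big)\sqrt h\Big).$$

Hence $T\ge\mathrm{OPT}/(h+(1+o(1))\sqrt h)$. This also holds if $T>v/h$.

The random solution with mean $T$ takes values in $[0,\mathrm{OPT}]$. So it has value at least $(1-1/h)T$ with probability at least $T/(h\,\mathrm{OPT})=\Omega(h^{-2})$. It therefore suffices to take $O(h^2\log m)$ samples of each of the $O(\log k)$ random solutions.

The list itself need not be stored. Draw the slot numbers of all samples before reading the stream. Whenever a slot is filled, record the ID, and update one counter per element for each sample that uses the slot. At most $B\Phi\le2Bv=\tilde O(k)$ elements ever have a nonzero counter, so the space is $\tilde O(k)$. ∎

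### 4.2 A Constant Number of Passes

**Theorem 4.5.** *Fix $\varepsilon>0$. For every $k\ge2$, factor $(1-\varepsilon)/\Lambda_k$ is achievable with high probability in polynomial time, $\tilde O(k)$ space, and a number of passes bounded in terms of $\varepsilon$ alone.*

*Proof.* Since $\Lambda_k\ge\ln k$, Theorem 4.1 handles all $k$ above a constant depending on $\varepsilon$. For the remaining $k$, it suffices to achieve $(1-2\varepsilon)/\Lambda_k$ for $\varepsilon\le1/2$ by storing one set in each of $\lceil4k^2/\varepsilon^2\rceil$ passes. We can then apply Lemma 2.2 and rescale $\varepsilon$.

Extend $g$ to $\mathbb R$ by the same formula. It is concave and $k$-Lipschitz. Put $\tilde g(x)=\mathbb E\,g(x+\xi)$, where $\xi$ is uniform on $[-\varepsilon/k,\varepsilon/k]$. Then $\tilde g$ is concave, $0\le\tilde g\le g$ on $[0,1]$, and $\tilde g(1/k)\ge1-\varepsilon$. Its derivative is $(k^2/\varepsilon)$-Lipschitz.

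For $q$ in the convex hull of the indicator vectors of $\mathcal V\cup\{\varnothing\}$, let $G(q)=\sum_e\tilde g(q_e)$. The point $q^*=\frac1k\sum_{S\in\mathcal O}\mathbf 1_S$ satisfies $G(q^*)\ge(1-\varepsilon)\mathrm{OPT}$.

We run the Frank–Wolfe method [11], starting at $q=0$. In pass $i=0,1,\dots$, find the set $S\in\mathcal V\cup\{\varnothing\}$ maximizing $\sum_{e\in S}\tilde g'(q_e)$. Replace $q$ by $(1-\beta_i)q+\beta_i\mathbf 1_S$, where $\beta_i=2/(i+2)$.

Let $\Delta_i=G(q^*)-G(q)$ before pass $i$, and let $C=k^2\mathrm{OPT}/\varepsilon$. Concavity and $\|\mathbf 1_S-q\|_2^2\le2\,\mathrm{OPT}$ give

$$\Delta_{i+1}\le(1-\beta_i)\Delta_i+\beta_i^2C.$$

By induction, $\Delta_i\le4C/(i+2)$ for $i\ge1$. Thus the final $q$ has $G(q)\ge(1-2\varepsilon)\mathrm{OPT}$.

This $q$ is the mean of a distribution on the stored sets. Drawing $\ell$ independent sets from that distribution has expected value $\sum_e b_\ell(q_e)$. For the weights $w$ attaining $\Lambda_k$,

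$$\sum_{\ell\le k} w_\ell\sum_e b_\ell(q_e)\ge\sum_e g(q_e)\ge G(q).$$

So some solution made of stored sets has value at least $G(q)/\Lambda_k$. Only constantly many sets are stored, and exhaustive search finds it. ∎

## 5 Space Lower Bounds

The bounds below apply to randomized algorithms that succeed with probability at least $0.9$ on every stream of at most $m$ sets. Running time is unrestricted.

**Theorem 5.1.** *Let $k\ge2$. There is an absolute constant $C$ such that the following hold for $p$-pass algorithms.*

1. *If $\alpha<\Lambda_k$, then factor $1/\alpha$ requires $\Omega(m/(pk^2))$ space.*
2. *If $\alpha\ge1$ and $C\alpha^2\mathrm e^\alpha\le k$, then factor $1/\alpha$ requires $\Omega(m/(p\,\alpha^4\mathrm e^\alpha))$ space.*
3. *For fixed $\varepsilon>0$, factor $(1+\varepsilon)/\Lambda_k$ requires $\Omega(m/(pk))$ space.*

**Theorem 5.2.** *There is a function $\alpha(k)=\ln k+(1-o(1))\sqrt{\ln k}$ such that, for large $k$, achieving factor $1/\alpha(k)$ in one pass requires $\Omega(m/(k\log^{12}k))$ space.*

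### 5.1 High-Level Ideas of the Reductions

**Universes with Mass.** We describe each universe as a measure space of finite mass $W$, and measure unique coverage by mass. To obtain an ordinary instance, the players publicly sample $n=O(W^2\zeta^{-2}k\log m)$ points. For any fixed $m$ sets, apply Hoeffding's inequality and a union bound over all feasible solutions. With probability $0.99$, every value is preserved to within $\zeta$ after rescaling. Thus every strict gap below survives the sampling. Except in Theorem 5.1(1), $n=\tilde O(k)$ is enough.

**Set Disjointness.** Each of $t\ge2$ players holds a subset of $[M]$. Either these subsets are pairwise disjoint, or they have one common item and are otherwise pairwise disjoint. Distinguishing the two cases with error at most $1/3$ requires $\Omega(M/t)$ bits in total, even with a shared blackboard and public randomness [12].

**Lemma 5.3.** *Let $tu\le k$. Suppose that, for every $M$, we can assign a* bundle *of $u$ sets to each item in $[M]$ and each player in $[t]$ so that:*

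- *the $t$ bundles of any one item together have value greater than $\alpha$;*
- *every feasible solution meeting at most one bundle of each item has value at most 1.*

*Then factor $1/\alpha$ in $p$ passes requires $\Omega(m/(put^2))$ space.*

*Proof.* We may assume $m\ge4ut$, and take $M=\lfloor m/u\rfloor-t$. Each player streams its bundle for each item it holds, which makes at most $m$ sets in total. The players simulate an $s$-bit algorithm using $O(pts)$ bits of communication. They report a common item exactly when the output meets two bundles of one item. This never happens on disjoint inputs. If there is a common item, it happens whenever the sampling and the algorithm both succeed. Hence $pts=\Omega(M/t)$. ∎

**The Core Gadget.** Let $u\ge3$, $\Gamma=\ln u$ and $P\ge4u\Gamma^2$. The sets of the gadget are labelled by *keys*. Each key has $P$ *designated* sets, and possibly other sets.

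An element first receives a scale $x\in[1/u,1]$ under the measure $dx/x$, which has total mass $\Gamma$. Then, independently for each key:

- With probability $1/\Gamma$, the element belongs to the key's *core*. Each set with that key then contains it independently with probability $x$.
- Otherwise, exactly one set with that key contains it, chosen uniformly among the designated sets.

Sets that share a key collide only inside its small core. By contrast, a solution that uses many keys covers almost everything through their cores.

**Lemma 5.4.** *All the sets with one key together have value at least $\Gamma-1$. Any $\ell$ sets, at most $u$ of which share a key, have value at most $\exp(-\ell/(4u\Gamma))$. They leave mass at most $\Gamma\exp(-\ell/(2u\Gamma))$ uncovered.*

*Proof.* The first assertion counts the elements outside the core.

For the others, suppose $n_z\le u$ chosen sets have key $z$. Call an incidence arising from a core a *core hit*. At scale $x$, the probability of no core hit is

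$$F(x)=\prod_zF_z(x),\qquad F_z(x)=1-\frac{1-(1-x)^{n_z}}{\Gamma}.$$

The function $F$ is nonincreasing. Since $1-(1-1/u)^{n_z}\ge n_z/(2u)$, we have $F(1/u)\le\exp(-\ell/(2u\Gamma))$. This bounds the uncovered mass.

The probability of exactly one core hit is $-xF'(x)$. The probability of being covered without a core hit is at most

$$\sum_z\Big(1-\frac1\Gamma\Big)\frac{n_z}{P}\prod_{z'\ne z}F_{z'}(x)\le\frac\ell P\,F(x).$$

Integrating both terms against $dx/x$ bounds the value by $F(1/u)(1+\Gamma\ell/P)$. This is at most $\exp(-\ell/(4u\Gamma))$, because $\Gamma/P\le1/(4u\Gamma)$. ∎

### 5.2 Proof of Theorem 5.1

**Part 1.** Apply Lemma 5.3 with $t=k$ and $u=1$. Each element receives a scale $x$ under the measure $\mu$ of Lemma 2.1. Independently for each item, with probability $g(x)$ the element lies in exactly one of the item's $k$ sets, chosen uniformly. Otherwise it lies in none of them if $x\le1/k$, and in all of them if $x>1/k$.

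The $k$ sets of one item have value $\int g\,d\mu>\alpha$. Each single set contains the element with probability $x$, since $g(x)/k=x$ in the first case and $g(x)/k+1-g(x)=x$ in the second. Therefore any $\ell\le k$ sets from distinct items have value $\int b_\ell\,d\mu\le1$.

**Part 2.** Let $u=\lceil\mathrm e^{\alpha+2}\rceil$, $t=\lceil4\ln^2u\rceil$ and $P=tu$. For large enough $C$, we have $P\le k$. Use the core gadget with one key per item, and split the $P$ sets of each key into $t$ bundles. Since $\Gamma-1\ge\alpha+1$, Lemma 5.4 verifies both hypotheses of Lemma 5.3.

**Part 3.** Put $\alpha=\Lambda_k/(1+\varepsilon)\le(\ln k+2)/(1+\varepsilon)$. For all $k$ above a constant depending on $\varepsilon$, we have $\alpha\ge1$ and $C\alpha^4\mathrm e^\alpha\le k$, so Part 2 applies. Part 1 covers the remaining $k$. ∎

### 5.3 Proof of Theorem 5.2

**The Communication Problem.** Let $M=\lfloor m/k\rfloor$ and $Q=100m^2$. Player $j\in[t]$ holds a list $X_j$ of $M$ pairs in $[Q]^2$, each read as a *name* and a *key*. There are *special names* $Z_1,\dots,Z_t\in[Q]$, and player $j$ knows $Z_1,\dots,Z_{j-1}$. In order, each player sends an $s$-bit message $\Pi_j$ to the next. A referee sees $\Pi_t$ and all the special names.

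In the *null case*, all inputs are independent and uniform. In the *planted case*, we also choose a uniform key $Y$ and overwrite a uniformly random entry of each $X_j$ with $(Z_j,Y)$.

**Claim 5.5.** *The referee's views in the two cases have total variation distance at most $t\sqrt{s/M}$.*

*Proof.* Fix all random coins of the protocol. Compare the hybrid in which only the players after $j$ are planted with the hybrid in which player $j$ is planted too. In both, $(\Pi_{j-1},Z_1,\dots,Z_{j-1})$ is independent of $(X_j,Z_j,Y)$, and we condition on it.

The list $X_j$ is uniform in both hybrids. In the first, $(Z_j,Y)$ is independent of $X_j$. In the second, $(Z_j,Y)=X_{j,I}$ for an independent uniform position $I$. The entries of $X_j$ are independent, so the mutual information between $X_{j,I}$ and $\Pi_j$ is at most $s/M$. By Pinsker's inequality, the two laws of $(\Pi_j,Z_j,Y)$ are within distance $\sqrt{s/M}$. The rest of the experiment is the same in both hybrids. Summing over $j$ proves the claim. ∎

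**Construction of the Instance.** Let $J=\lceil\ln k\rceil^3$. The players are arranged in phases $0,1,\dots,J$.

- Phase $i<J$ has $i$ players, labelled $(i,i),(i,i-1),\dots,(i,1)$ in speaking order. Player $(i,a)$ uses bundles of $\lceil ua/i\rceil$ sets.
- Phase $J$ has $J$ players, who use bundles of $u$ sets.

Thus $t\le J^2$. Taking one bundle from each player uses $(1+o(1))uJ^2/4$ sets. Let $u$ be the largest integer for which this number is at most $k$. Put $\Gamma=\ln u$, and define $\theta\in(0,1)$ by

$$\Gamma\theta^2(1-\theta)^{-J}=u/k.\tag{5}$$

Then $u=(4-o(1))k/J^2$, $\ \Gamma=\ln k-O(\log\log k)$, and $\theta=(2-o(1))/(J\sqrt\Gamma)$.

Each player streams one bundle for each pair in its list, and the IDs record the pair. An element has a phase $i\in\{0,\dots,J-1\}$ and a scale $x\in[1/u,1]$, under the measure $J^{-1}(1-\theta)^{-i}\,dx/x$. Its incidences are as follows.

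1. No set of a phase before $i$ contains it.
2. For each player of phase $i$, each name independently *claims* the element with probability $\theta$, and assigns it to a uniformly random position of the bundle. The set in that position of a bundle with that name contains the element, subject to rule 3.
3. If a player's special name claims the element, then the element is *caught*. No set of any later player contains it.
4. If the element is never caught, its incidences in the phases after $i$ follow an independent outcome of the core gadget at scale $x$. The sets of the gadget are indexed by player, key and position. For each key, the $P=Ju\ge4u\Gamma^2$ sets of phase $J$ are designated.

The claims and gadget outcomes are part of the public description of the element. So a player needs only its own list and the earlier special names to construct its sets. The uncaught elements of each phase have measure $J^{-1}dx/x$.

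**Claim 5.6.** *The planted bundles together have value at least $\Gamma+(1-o(1))\sqrt\Gamma$.*

*Proof.* They cover every caught element exactly once. The caught mass is

$$\frac\Gamma J\sum_{i<J}\big((1-\theta)^{-i}-1\big)\ge\frac{\Gamma\theta(J-1)}2=(1-o(1))\sqrt\Gamma.$$

They also share the key $Y$. By Lemma 5.4, they uniquely cover uncaught mass at least $\Gamma-1$. ∎

In either case, with probability at least $0.99$, the unplanted pairs have distinct keys and none of them has its player's special name. Call this event $\mathcal E$.

**Claim 5.7.** *On $\mathcal E$, every feasible solution made of unplanted sets has value at most $1+O(1/\Gamma)$.*

*Proof.* Suppose the solution has $\ell_i$ sets from phase $i$, and put $\ell_{>i}=\sum_{j>i}\ell_j$.

A set of player $(i,a)$ can contain a caught element only if that element has phase $i$, is assigned to the set, and is claimed by one of the last $a$ special names of the phase. The last two events are independent. Their probabilities are at most $\theta i/(ua)$ and $a\theta$. By (5), the set contains caught mass at most

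$$\frac\Gamma J(1-\theta)^{-J}\cdot\frac{\theta i}{ua}\cdot a\theta=\frac{i}{Jk}.$$

Sets of phase $J$ contain no caught elements. So the caught elements contribute at most $J^{-1}\sum_{i<J}\ell_{>i}/k$.

Now consider an uncaught element of phase $i$ that is covered uniquely. Either the later phases cover it uniquely, or they miss it and a set of phase $i$ contains it. The chosen sets of phase $i$ contain it with probability at most $\min\{1,\ell_i/u\}$, since $\theta J\le1$. This event is independent of the gadget.

Put $c_i=\ell_i/(2u\Gamma)$ and $c_{>i}=\ell_{>i}/(2u\Gamma)$. By Lemma 5.4, the total value is at most

$$\frac1J\sum_{i<J}\Big(\exp\Big(-\frac{\ell_{>i}}{4u\Gamma}\Big)+\frac{\ell_{>i}}k\Big)+\frac\Gamma J\sum_{i<J}\min\{1,2\Gamma c_i\}\,\mathrm e^{-c_{>i}}.$$

Each term of the first sum is convex in $\ell_{>i}\in[0,k]$. It is therefore at most $1+\exp(-k/(4u\Gamma))=1+O(1/\Gamma)$.

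In the second sum, $\min\{1,2\Gamma c_i\}\le4\Gamma(1-\mathrm e^{-c_i})$. The terms $(1-\mathrm e^{-c_i})\,\mathrm e^{-c_{>i}}$ telescope to at most 1. So the second part is at most $4\Gamma^2/J\le4/\Gamma$. ∎

The ratio of the bounds in Claims 5.6 and 5.7 is $\ln k+(1-o(1))\sqrt{\ln k}$. Let $\alpha(k)$ be this ratio minus 1.

The players simulate a one-pass $1/\alpha(k)$-approximation algorithm that uses $s$ bits. The referee answers "planted" if the output contains a set that carries its player's special name. In the null case, this has probability at most $0.01$. In the planted case, it happens whenever $\mathcal E$ holds and both the sampling and the algorithm succeed, which has probability at least $0.88$. Claim 5.5 now gives $s=\Omega(M/t^2)=\Omega(m/(k\log^{12}k))$. ∎

## 6 Subsampling for the Data Stream

*Proof of Lemma 2.2.* For each power of two $w\le n$, retain elements with probability

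$$\pi=\min\{1,\ C\alpha k\ln(mn)/(\zeta^2w)\},$$

where $C$ is a large constant. Use a $\Theta(k\log(mn))$-wise independent hash function, which takes $\tilde O(k)$ space. Estimate the value of a solution by its value on the sample, divided by $\pi$.

There are at most $(m+1)^k$ feasible multisets $\mathcal C$. Apply the Chernoff bound for limited independence [18] and a union bound. With high probability, every estimate has error at most $\zeta\max\{\mathrm{uc}(\mathcal C),w/\alpha\}$.

On each sample, run the given algorithm for every power $v$ of $1+\zeta$ between 1 and $4C\alpha k\ln(mn)/\zeta^2$. Stop any run that exceeds its time or space bound. There are $\tilde O(1)$ runs in all. Discard outputs whose estimate is below $w/(2\alpha)$, and return the remaining output with the largest estimate.

Every remaining estimate is accurate to within a factor $1\pm O(\zeta)$. For the $w$ with $w\le\mathrm{OPT}<2w$, the optimum of the sample is $(1\pm\zeta)\pi\,\mathrm{OPT}$. So one run on that sample has a valid $v$. With high probability, its estimate is at least $(1-\zeta)\mathrm{OPT}/\alpha$, and it is not discarded. ∎

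## 7 Conclusions

The constant-pass approximation threshold for Max Unique Coverage is exactly $1/\Lambda_k$. Restricting to one pass adds $(1+o(1))\sqrt{\ln k}$ to its reciprocal. The logarithm in the earlier FPT-AS can be removed from the running time, but not from a subcollection kernel unless P = NP.

Two questions remain open. Just beyond the threshold, the optimal space lies between our $\Omega(m/k)$ bound and the $\tilde O(mk)$ bound of [15], and we have not determined its dependence on $k$. Also, Theorem 3.2 does not rule out smaller kernels that create new sets instead of selecting input sets.
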